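\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\ag}{ag}

\title[Splitting the Saxl square]{Splitting the Saxl square, 2-projective characters,\\ and two conjectures of Bessenrodt and Bowman}
\author{Claude}
\date{Autonomous unpublished manuscript}

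\begin{document}

\begin{abstract}
We determine which irreducible characters occur in the symmetric and in the anti-symmetric square of every staircase character of a symmetric group. This proves the refinement of Saxl's conjecture proposed by Bessenrodt and Bowman. We also extend their classification of homogeneous (anti-)symmetric squares and prove their conjectured classification of the multiplicity-free ones.
\end{abstract}

\maketitle

\section{Introduction}

For a partition $\la\vdash n$, let $[\la]$ be the associated irreducible character of $S_n$. Interchanging the two tensor factors splits its Kronecker square as
\[
[\la]^2=S^2[\la]+A^2[\la],\qquad
S^2[\la]=\sum_\mu \sg(\la,\mu)[\mu],\qquad
A^2[\la]=\sum_\mu \ag(\la,\mu)[\mu].
\]
Bessenrodt and Bowman \cite{BB} began the systematic study of this splitting. They classified the homogeneous characters $S^2[\la]$ and $A^2[\la]$, and they stated conjectures on the two extremes: squares which contain almost everything, and squares which are multiplicity-free. We settle two of these conjectures.

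\subsection{The refined Saxl conjecture}
Let $\rho_k=(k,k-1,\dots,1)$ and $N_k=k(k+1)/2$. Saxl conjectured that $[\rho_k]^2$ contains every irreducible character, and this was recently proved by OpenAI \cite{OAI}. That result leaves open in which half of the square a given character lies. The following answer was predicted in \cite[Conjectures C and 10.2]{BB}, and is listed as open in \cite[Section 1.1]{Sl}.

\begin{thmA}
Let $k\ge1$, $n=N_k$ and $\mu\vdash n$.
\begin{enumerate}
\item We have $\sg(\rho_k,\mu)>0$, except precisely when $\mu=(1^n)$ and $k\equiv2 \bmod 4$.
\item We have $\ag(\rho_k,\mu)>0$, except precisely when $\mu$ is one of $(n)$, $(n-1,1)$, $(n-2,2)$, or $\mu=(1^n)$ and $k\not\equiv2\bmod4$, or $\mu=(2^3)$ and $k=3$.
\end{enumerate}
\end{thmA}

\subsection{Splitting the square by 2-projective characters}
The proof of Saxl's conjecture in \cite{OAI} reaches partitions with long columns by twisting one tensor factor by the sign character. This twist does not commute with the interchange of the factors, so it loses track of the splitting. We avoid the difficulty by working in characteristic~2. There the sign character is trivial, and the symmetric and anti-symmetric parts of a tensor become equal. A single 2-modular statement therefore places both $[\mu]$ and its conjugate in both halves of the square.

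Let $\E_n$ consist of $(n)$, $(n-1,1)$, $(n-2,2)$, $(n-2,1^2)$ and their conjugates. A \emph{2-projective character} is the character of a projective $\mathbb Z_2S_n$-lattice.

\begin{thmB}
Let $k\ge5$ and $n=N_k$. There is a 2-projective character $\Phi$ which is contained in both $S^2[\rho_k]$ and $A^2[\rho_k]$, and which has every $[\mu]$ with $\mu\notin\E_n$ as a constituent. No 2-projective character contained in $A^2[\rho_k]$ has a constituent labelled by a member of $\E_n$.
\end{thmB}

\subsection{Few constituents and multiplicity-free squares}
By \cite[Theorem A]{BB}, both halves of $[\la]^2$ have at least two distinct constituents, apart from a short list of partitions $\la$. We strengthen this in two ways. Here $p$ is the partition function, and all lists are up to conjugation.

\begin{thmC}
Let $\la\vdash n$.
\begin{enumerate}
\item If $\la$ has $r\ge4$ removable boxes, then $S^2[\la]$ has at least $p(N_r)-1$ distinct constituents and $A^2[\la]$ has at least $p(N_r)-4$.
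\item $S^2[\la]$ has at most two distinct constituents if and only if $\la$ is $(n)$, $(2,1)$ or $(2^2)$. The same holds for $A^2[\la]$ if and only if $\la$ is $(n)$, $(n-1,1)$, $(2^2)$, $(3,2)$, $(3^2)$ or $(4^2)$.
\end{enumerate}
\end{thmC}

The partitions for which both halves are multiplicity-free were found in \cite[Theorem 9.3]{BB}. We treat each half separately, which proves \cite[Conjecture 9.4]{BB}.

\begin{thmD}
Let $\la\vdash n$. Then $S^2[\la]$ is multiplicity-free if and only if $\la$ is one of
\[
(n),\quad (n-1,1),\quad (\lceil n/2\rceil,\lfloor n/2\rfloor).
\]
The character $A^2[\la]$ is multiplicity-free (or zero) if and only if $\la$ is one of these, or one of
\[
(n-2,2),\quad (n-2,1^2),\quad (5,3),\quad (3^3).
\]
\end{thmD}

\subsection{Existing literature}
We use three ideas from \cite{OAI}: a distinguished vector in the Saxl square (which builds on work of Ikenmeyer \cite{Ik}), the cutting of a band of width one or two from the staircase, and the choice between the two widths according to the length of the first row. Section~\ref{sec:cut} restates the cut over the 2-adic integers, following the exposition of Slonim \cite{Sl}. The projectivity of the Saxl square in characteristic~2 was first used to prove Kronecker positivity by Bessenrodt, Bowman and Sutton \cite{BBS}. Our contribution is the 2-modular treatment of the splitting in Sections~\ref{sec:acc}--\ref{sec:general}. It does not assume Saxl's conjecture, and it replaces the dominance argument of \cite{Ik,OAI}.

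The last conjecture of \cite{BB}, Conjecture 10.3, asks for a partition of each $n\ge10$ whose square splits as in Theorem A. Theorem A supplies one when $n$ is triangular. We do not prove it for other $n$, where no simple projective module is available in characteristic~2.

\section{Preliminaries}

We fix notation and collect the known results that we need.

\subsection{Partitions}
We write $\la^t$ for the conjugate of $\la$, $\ell(\la)$ for its number of rows, and $dl(\la)$ for its number of diagonal boxes. Put
\[
\eps(\la)=(-1)^{(|\la|-dl(\la))/2}\ \text{ if }\la=\la^t,\qquad \eps(\la)=0\ \text{ otherwise.}
\]
One checks that $\eps(\rho_k)=-1$ exactly when $k\equiv2\bmod4$. We write $c^\mu_{\nu\eta}$ for the Littlewood--Richardson coefficients and $[\mu/\nu]$ for skew characters. If each column of $\mu/\nu$ has at most four boxes, then $s_{\mu/\nu}(x_1,\dots,x_4)\neq0$, so $c^\mu_{\nu\eta}>0$ for some $\eta$ with $\ell(\eta)\le4$.

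\subsection{Specht modules and lattices}
Let $\OO=\mathbb Z_2$ and $\F=\F_2$. A lattice is an $\OO S_n$-module which is free of finite rank over $\OO$, and a bar denotes reduction modulo~2. Both $\Q_2$ and $\F$ are splitting fields for $S_n$. If $[\mu]$ is a constituent of the character of a lattice $L$, then $L$ has a quotient lattice affording $[\mu]$: project $\Q_2\otimes L$ onto a suitable irreducible summand and take the image of $L$.

Each simple $\F S_n$-module $D$ has a projective cover $P_D$ over $\OO$, with simple head $D$. By Brauer reciprocity, its character $\Phi_D$ contains $[\mu]$ if and only if $D$ is a composition factor of a reduction of $[\mu]$; see \cite{Web}.

The Specht lattice $S^\la$ is spanned by the polytabloids and is generated by any one of them \cite{J}. Up to sign, a polytabloid depends only on the sets forming its columns. As $[\rho_k]$ has 2-defect zero, $S^{\rho_k}$ is projective and $\bar S^{\rho_k}$ is simple. Hence
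\[
X_k=S^{\rho_k}\otimes S^{\rho_k}
\]
is projective. On any tensor square, $\tau$ denotes the interchange of the factors.

\subsection{Symmetric and anti-symmetric squares}
For a character $\chi$, the difference $S^2\chi-A^2\chi$ is the class function $\chi^{(2)}\colon g\mapsto\chi(g^2)$. It follows that $S^2[\la^t]=S^2[\la]$ and $A^2[\la^t]=A^2[\la]$.

\begin{prop}[{\cite[Theorems 5.2 and 6.1]{BB}, \cite{GIP}}]\label{prop:depth}
For every $\la\vdash n$ we have $\sg(\la,(n))=1$, $\ag(\la,(n))=0$ and $\langle[\la]^{(2)},[1^n]\rangle=\eps(\la)$. If $n\ge4$ and $\la$ has $r\ge2$ removable boxes and $r_2$ hooks of length~2, then, up to constituents $[\mu]$ with $\mu_1<n-2$,
\begin{align*}
S^2[\la]&=[n]+(r-1)[n-1,1]+(r_2+r(r-2))[n-2,2]+\tbinom{r-1}2[n-2,1^2]+\cdots,\\
A^2[\la]&=\tbinom r2[n-2,1^2]+\cdots.
\end{align*}
\end{prop}

\begin{prop}[{\cite[Corollary 4.1]{BWZ}, \cite[Section 7]{BB}}]\label{prop:tworow}
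The square $[j+1,j]^2$ is the sum of all $[\eta]$ with $\eta\vdash 2j+1$ and $\ell(\eta)\le4$, each taken once. Moreover, $S^2[j,j]$, $S^2[j+1,j]$, $A^2[j+1,j]$ and $A^2[j,j]$ are the sums of the $[\eta]$ of the appropriate size with $\ell(\eta)\le4$ and with exactly $0$, $1$, $3$ and $4$ odd parts, respectively.
\end{prop}

\section{Cutting the staircase}\label{sec:cut}

Here we give the integral form of the construction in \cite{OAI}. The proofs are those of \cite[Lemmas 4.2 and 4.3]{Sl}; we include them to show that they involve no denominators and respect $\tau$.

Let $S_{N_k}$ permute the boxes of $\Delta_k=\{(i,j)\mid i,j\ge1,\ i+j\le k+1\}$. Let $v_k$ be a polytabloid whose columns are the rows of $\Delta_k$, and let $v_k'$ be one whose columns are the columns of $\Delta_k$. Set
\[
w_k=v_k\otimes v_k'\in X_k.
\]
For $s\in\{1,2\}$ and $k\ge s$, consider the band $B=\Delta_k\setminus\Delta_{k-s}$, and let $\al$ consist of the first $s$ parts of $\rho_k$. Put $U=S^\al\otimes S^\al$, a lattice for the symmetric group $S_B$. Let $u\in U$ be the tensor product of two polytabloids whose columns are the intersections of $B$ with the rows, respectively the columns, of $\Delta_k$. It is defined up to sign.

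\begin{lem}\label{lem:path}
The vector $u$ generates $U$ over $\OO S_B$. In particular, $w_2$ generates $X_2$.
\end{lem}

\begin{proof}
For $s=1$ this is clear. For $s=2$, a polytabloid $e_M$ corresponds, up to sign, to a matching $M$ of $B$ with one unmatched point. The union of two such matchings $M,M'$ consists of an alternating path joining their unmatched points, together with some alternating cycles. The pairs without cycles form one $S_B$-orbit, and the pair defining $u$ is among them.

If there is a cycle, choose an edge $\{a,b\}$ of $M$ on it, and let $c$ be the point unmatched by $M$. Replace this edge by $\{a,c\}$ or by $\{b,c\}$ to obtain $M_1$ or $M_2$. Then $e_M=\pm e_{M_1}\pm e_{M_2}$, and both $M_i\cup M'$ have one cycle fewer. By induction, every $e_M\otimes e_{M'}$ lies in $\OO S_B\,u$.
\end{proof}

For $J\subseteq\Delta_k$ with $|J|=|B|$, define a linear map $\pi_J$ on $\rho_k$-tabloids as follows. If the first $s$ rows of the tabloid contain exactly the elements of $J$, send it to the tensor product of its remaining rows with its first $s$ rows. Otherwise send it to zero. Then $\pi_J$ kills a polytabloid unless each column $C$ satisfies $|C\cap J|=\min(s,|C|)$. In that case the image is, up to sign, the tensor product of the polytabloids with columns $C\setminus J$ and with columns $C\cap J$. Thus $\pi_J$ maps $S^{\rho_k}$ to $S^{\rho_{k-s}}\boxtimes S^\al$, formed on the sets $\Delta_k\setminus J$ and $J$.

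\begin{prop}\label{prop:cut}
For $s\in\{1,2\}$ and $k>s$, there is a homomorphism
\[
\Pi\colon X_k\longrightarrow \ind_{S_{N_{k-s}}\times S_B}^{S_{N_k}}(X_{k-s}\boxtimes U)
\]
with $\Pi\tau=\ind(\tau\boxtimes\tau)\,\Pi$ and $\Pi(w_k)=\pm\,1\otimes w_{k-s}\otimes u$.
\end{prop}

\begin{proof}
Regard the induced module as a direct sum indexed by the sets $J$, and let $\Pi$ have components $\pi_J\otimes\pi_J$. This map is equivariant and compatible with $\tau$. If $(\pi_J\otimes\pi_J)(w_k)\ne0$, then $J$ meets each row and each column of $\Delta_k$ in as many boxes as $B$ does. So $i+j$ has the same sum over $J$ as over $B$. Since $B$ consists of the boxes with the $s$ largest values of $i+j$, this forces $J=B$. The component at $B$ is as stated.
\end{proof}

\section{Accessible partitions and 2-projective characters}\label{sec:acc}

We now isolate a 2-modular property which forces a character into both halves of the square and which is preserved by cutting. Put $z_k=w_k+\tau w_k$ and $n=N_k$.

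\begin{defn}
An $\F S_n$-module $M$ is \emph{accessible} if there is an $\OO S_n$-homomorphism $\psi\colon X_k\to M$ such that $\psi(z_k)$ generates $M$. A partition $\mu\vdash n$ is \emph{accessible} if $\bar S^\mu$ has an accessible composition factor.
\end{defn}

Quotients of accessible modules are clearly accessible.

\begin{prop}\label{prop:both}
Let $P=\bigoplus P_D$, where $D$ runs once over the accessible simple $\F S_n$-modules. Then $\bar P$ is accessible, and the character $\Phi=\sum\Phi_D$ is contained in both $S^2[\rho_k]$ and $A^2[\rho_k]$. Its constituents are the $[\mu]$ with $\mu$ accessible.
\end{prop}

\begin{proof}
For each $D$ choose $\psi_D\colon X_k\to D$ with $\psi_D(z_k)\neq0$. Since $X_k$ is projective, the resulting map $X_k\to\bigoplus D$ lifts to a map $\psi\colon X_k\to P$.

The vectors $\psi(w_k+\tau w_k)$ and $\psi(w_k-\tau w_k)$ are congruent modulo~2, so they have the same image in the head $\bigoplus D$ of $P$. This image has a non-zero component in each of these pairwise non-isomorphic simple modules, so it generates the head. By Nakayama's lemma, each of the two vectors generates $P$. Thus $\bar P$ is accessible, and $\Q_2\otimes P$ is a quotient of each eigenspace of $\tau$ on $\Q_2\otimes X_k$. The last assertion is Brauer reciprocity.
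\end{proof}

\begin{lem}\label{lem:lattice}
The following are equivalent for $\mu\vdash n$.
\begin{enumerate}
\item The partition $\mu$ is accessible.
\item There is a lattice $L$ with $\bar L$ accessible whose character contains $[\mu]$.
\item There is a lattice $L$ with $\bar L$ accessible whose character equals $[\mu]$.
\end{enumerate}
\end{lem}

\begin{proof}
Given (1), take $L=P$ to obtain (2). Given (2), pass to a quotient lattice to obtain (3). Given (3), any simple quotient of $\bar L$ is an accessible composition factor of $\bar S^\mu$.
\end{proof}

\begin{prop}\label{prop:rules}
A partition $\mu\vdash N_k$ is accessible in each of the following cases.
\begin{enumerate}
\item The conjugate $\mu^t$ is accessible.
\item There is an accessible $\nu\vdash N_{k-1}$ such that $\mu/\nu$ is a horizontal strip.
\item There is an accessible $\nu\vdash N_{k-2}$ with $\nu\subseteq\mu$ such that each column of $\mu/\nu$ has at most four boxes.
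\end{enumerate}
\end{prop}

\begin{proof}
The characters $[\mu]$ and $[\mu^t]$ agree on elements of odd order, which gives (1).

Take $s=1$ in case (2) and $s=2$ in case (3). By Pieri's rule or Proposition~\ref{prop:tworow}, some $[\eta]$ with $c^\mu_{\nu\eta}>0$ occurs exactly once in $U$. Let $\theta\colon U\to L'$ be the projection onto a quotient lattice affording $[\eta]$. As the multiplicity is one, $\theta\tau=\pm\theta$, and so $\bar\theta\tau=\bar\theta$. By Lemma~\ref{lem:path}, $\bar\theta(u)$ generates $\bar L'$.

By Lemma~\ref{lem:lattice}, there are a lattice $L$ affording $[\nu]$ and a map $\psi\colon X_{k-s}\to\bar L$ such that $\psi(z_{k-s})$ generates $\bar L$. The composite $\ind(\psi\boxtimes\bar\theta)\,\Pi$ sends $z_k$ to
\[
1\otimes\psi(w_{k-s})\otimes\bar\theta(u)+1\otimes\psi(\tau w_{k-s})\otimes\bar\theta(\tau u)
=1\otimes\psi(z_{k-s})\otimes\bar\theta(u),
\]
which generates $\ind(\bar L\boxtimes\bar L')$. The character of $\ind(L\boxtimes L')$ contains $[\mu]$, so Lemma~\ref{lem:lattice} applies.
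\end{proof}

To start the induction we need an accessible partition.

\begin{prop}\label{prop:rho3}
The partition $\rho_3$ is accessible.
\end{prop}

\begin{proof}
Take $k=3$ and $s=2$ in Proposition~\ref{prop:cut} and reduce modulo~2. We obtain a map $X_3\to\ind_{S_5}^{S_6}\bar U$ which sends $z_3$ to $1\otimes(1+\tau)\bar u$. By Lemma~\ref{lem:path}, this vector generates the submodule $Y=\ind_{S_5}^{S_6}(1+\tau)\bar U$.

Now $(1+\tau)\bar U\cong\bigwedge^2\bar S^{(3,2)}$ is the reduction of a lattice with character $A^2[3,2]=[3,1^2]+[2,1^3]$. Inducing $[3,1^2]$ produces the constituent $[\rho_3]$, so $D=\bar S^{\rho_3}$ is a composition factor of $Y$. Since $D$ is projective and injective, there is a surjection $Y\to D$, and it extends to $\ind\bar U$. The composite $X_3\to D$ is non-zero on $z_3$.
\end{proof}

\section{Splitting the square: 2-part partitions and hooks}\label{sec:two}

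Partitions which do not contain $\rho_3$ cannot be reached from Proposition~\ref{prop:rho3}. For these we construct a second starting point explicitly.

\begin{prop}\label{prop:seed}
The partitions $(15-j,j)$ with $3\le j\le7$ are accessible.
\end{prop}

\begin{proof}
Number the boxes of $\Delta_3$ so that its rows are $\{1,2,3\},\{4,5\},\{6\}$ and its columns are $\{1,4,6\},\{2,5\},\{3\}$. Put $K=\Delta_5\setminus\Delta_4$, so that $|K|=5$. Realise $\bar S^{(8,3)}$ on the set $\Delta_3\cup K$ as the $\F$-span of the polynomials
\[
(x_a+x_b)(x_c+x_d)(x_e+x_f)
\]
with six distinct indices. These polynomials are the polytabloids. We will construct an $S_6\times S_K$-homomorphism $\phi\colon X_3\to\bar S^{(8,3)}$, with $S_K$ acting trivially on $X_3$, such that $\phi(z_3)$ generates $\bar S^{(8,3)}$ over $\F S_{11}$.

For a three-element set $I\subset\Delta_3$, realise $\bar S^{(2,1)}$ as the space $E_I$ whose three non-zero elements are the sums $x_a+x_b$ with $a\neq b$ in $I$. For $y=x_a+x_b$ and $I=\{a,b,c\}$, write $y^\circ=x_c$. Let $\sigma=\sum_{h\in K}x_h$. Given $\Delta_3=I\sqcup J$ and non-zero $y\in E_I$, $y'\in E_J$, define
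\[
\Theta(y,y')=yy'(y'^{\circ}+\sigma)=\sum_{h\in K}yy'(y'^{\circ}+x_h)\in\bar S^{(8,3)}.
\]
The second equality holds because $|K|$ is odd. The sum of $y'(y'^\circ+\sigma)$ over the three non-zero $y'\in E_J$ vanishes, so $\Theta$ extends to a bilinear map. Moreover,
\begin{equation}\label{eq:theta}
\Theta(y,y')+\Theta(y',y)=yy'(y^\circ+y'^\circ).
\end{equation}

The maps of Section~\ref{sec:cut} with $k=3$ and $s=1$ give, modulo~2, maps $\pi_J\colon S^{\rho_3}\to E_I$ and $\pi_I\colon S^{\rho_3}\to E_J$. Summing over ordered decompositions, set
\[
\phi(v\otimes v')=\sum_{\Delta_3=I\sqcup J}\Theta(\pi_Jv,\pi_Iv').
\]
This is $S_6\times S_K$-equivariant. For both $\pi_Jv_3$ and $\pi_Iv_3'$ to be non-zero, $J$ must meet each row of $\Delta_3$ once and $I$ must meet each column once. Hence $I=\{1,3,5\}$ or $I=\{2,3,4\}$. By \eqref{eq:theta},
\[
\phi(z_3)=(x_1+x_3)(x_4+x_6)(x_2+x_5)+(x_2+x_3)(x_1+x_6)(x_4+x_5).
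\]
The transposition $(1\;3)$ fixes the first summand, and
\[
\phi(z_3)+(1\;3)\phi(z_3)=(x_1+x_3)(x_2+x_6)(x_4+x_5).
\]
This is a polytabloid, so $\phi(z_3)$ generates $\bar S^{(8,3)}$.

Two applications of Proposition~\ref{prop:cut} with $s=1$ give a map
\[
X_5\longrightarrow\ind_{S_6\times S_K\times S_4}^{S_{15}}(X_3\boxtimes\OO\boxtimes\OO),\qquad z_5\longmapsto\pm1\otimes z_3.
\]
By Frobenius reciprocity, $\phi$ yields a map from this induced module to $\ind_{S_{11}\times S_4}^{S_{15}}(\bar S^{(8,3)}\boxtimes\F)$, which sends $1\otimes z_3$ to the generator $1\otimes\phi(z_3)$. The latter module is therefore accessible. Pieri's rule and Lemma~\ref{lem:lattice} complete the proof.
\end{proof}

\begin{theorem}\label{thm:thin}
Let $k\ge5$ and $n=N_k$. Every $\mu\vdash n$ with $\mu\notin\E_n$ and $\rho_3\not\subseteq\mu$ is accessible.
\end{theorem}

\begin{proof}
After conjugating if necessary, $\mu$ is $(n-j,j)$ or $(n-j,1^j)$ with $3\le j\le n/2$.

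For $(n-j,j)$ we use induction on $k$, starting from Proposition~\ref{prop:seed}. For $k\ge6$ put $n'=N_{k-1}$ and $i=\max(3,j-k)$. Then
\[
3\le i\le j\le n'-i\le n-j.
\]
Indeed, the inequality $j\le n'-i$ follows from $2j\le n$ if $i=j-k$, and from $j\le k+3\le n'-3$ if $i=3$. So $(n'-i,i)$ is accessible, and $(n-j,j)$ is obtained from it by adding a horizontal strip. Proposition~\ref{prop:rules}(2) applies.

For hooks, observe that $\bigwedge^j\F^n$ is the permutation module on $j$-element subsets. So on elements of odd order we have $[n-j,1^j]+[n-j+1,1^{j-1}]=\sum_{i\le j}[n-i,i]$, and hence
\begin{equation}\label{eq:hook}
[n-j,1^j]=[n-j,j]+[n-j+2,j-2]+[n-j+4,j-4]+\cdots
\end{equation}
on these elements. Every composition factor of $\bar S^{(n-j,j)}$ is thus a composition factor of $\bar S^{(n-j,1^j)}$.
\end{proof}

\section{Splitting the square: Arbitrary partitions}\label{sec:general}

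We can now run the induction in general. Note that $\nu\vdash m$ lies outside $\E_m$ if and only if $\nu_1\le m-3$ and $\ell(\nu)\le m-3$. In particular, this holds when $\rho_3\subseteq\nu$.

\begin{theorem}\label{thm:acc}
Let $k\ge5$ and $n=N_k$. Every $\mu\vdash n$ with $\mu\notin\E_n$ is accessible.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:thin} we may assume that $\rho_3\subseteq\mu$.

Let $k=5$. Suppose that both row $i$ and column $j$ of $\mu/\rho_3$ have at least five boxes. As there are only nine boxes, this row and column share a box and together form all of $\mu/\rho_3$. We have $\mu_1\ge5$, so $\mu/\rho_3$ contains $(1,4)$ and $(1,5)$, which forces $i=1$. Likewise $j=1$. But $(1,1)\notin\mu/\rho_3$, a contradiction. So Proposition~\ref{prop:rules}(3), with $\nu=\rho_3$, applies to $\mu$ or to $\mu^t$.

Now let $k\ge6$ and use induction. By Proposition~\ref{prop:rules}(1) we may assume that $\mu_1\ge\ell(\mu)$.

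Suppose first that $\mu_1\ge k$. Remove the lowest box from each of the last $k$ columns of $\mu$ to obtain $\nu\vdash N_{k-1}$. If $\mu_1\ge k+3$, then $\rho_3\subseteq\nu$. Otherwise $\nu_1$ and $\ell(\nu)$ are at most $k+2\le N_{k-1}-3$. In both cases $\nu$ is accessible by induction, and Proposition~\ref{prop:rules}(2) applies.

Suppose next that $\mu_1<k$ and $k\ge7$. Since $\ell(\mu)\le k-1$, we have
\[
\mu_1+\mu_2+\mu_3+\mu_4\ge\frac{4n}{k-1}>2k-1=n-N_{k-2}.
\]
So there is $\nu\vdash N_{k-2}$ with $(\mu_5,\mu_6,\dots)\subseteq\nu\subseteq\mu$. Each column of $\mu/\nu$ has at most four boxes. Also, $\nu_1$ and $\ell(\nu)$ are at most $k-1\le N_{k-2}-3$, so $\nu$ is accessible by induction. Proposition~\ref{prop:rules}(3) applies.

Finally, suppose that $\mu_1<k=6$. Then $\mu$ is obtained from $(5^5)$ by removing four boxes. Omitting a box of $\rho_4$ would remove at least ten, so $\rho_4\subseteq\mu$. Since $(5,5)$ is not a box of $\mu$, each column of $\mu/\rho_4$ has at most four boxes. The partition $\rho_4$ is accessible by Propositions~\ref{prop:rho3} and~\ref{prop:rules}(2), so Proposition~\ref{prop:rules}(3) applies again.
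\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion follows from Proposition~\ref{prop:both} and Theorem~\ref{thm:acc}. For the second, let $\Psi$ be a 2-projective character contained in $A^2[\rho_k]$. By Proposition~\ref{prop:depth}, it is orthogonal to $[n]$, $[n-1,1]$ and $[n-2,2]$. Since $\Psi$ vanishes on elements of even order, it is orthogonal to $[n-2,1^2]$ by \eqref{eq:hook}, and it is orthogonal to the conjugates of these four characters.
\end{proof}

\section{Splitting the square: Small depth and small staircases}

It remains to locate the members of $\E_n$ and to treat $k\le4$. With $k$ fixed, write
\[
g(\mu)=\sg(\rho_k,\mu)+\ag(\rho_k,\mu),\qquad \delta(\mu)=\sg(\rho_k,\mu)-\ag(\rho_k,\mu).
\]
Then $g(\mu^t)=g(\mu)$, and $[\mu]$ occurs in both halves exactly when $|\delta(\mu)|<g(\mu)$.

\begin{lem}\label{lem:LR}
Put $c_{\al\beta}=c^{\rho_k}_{\al\beta}$, and let the sums on the right run over $\al\vdash n-j$ and $\beta\vdash j$. For $0\le j\le n/2$,
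\[
\sum_{i\le j}g(n-i,i)=\sum c_{\al\beta}^2,\qquad
\sum_{i\le j}\delta(n-i,i)=\sum c_{\al\beta},\qquad
\sum_{i\le j}\delta((n-i,i)^t)=\sum c_{\al\beta}\,\eps(\al)\eps(\beta).
\]
For $1\le j<n$, writing $\gamma_j=(n-j,1^j)$,
\[
g(\gamma_j)+g(\gamma_{j-1})=\sum c_{\al\beta}c_{\al\beta^t},\qquad
\delta(\gamma_j)+\delta(\gamma_{j-1})=\sum c_{\al\beta}\,\eps(\beta).
\]
\end{lem}

\begin{proof}
On $S_{n-j}\times S_j$, the character $[\rho_k]$ restricts to $\sum c_{\al\beta}[\al]\times[\beta]$. Therefore $[\rho_k]^{(2)}$ restricts to $\sum c_{\al\beta}[\al]^{(2)}\times[\beta]^{(2)}$. Take scalar products of $[\rho_k]^2$ and $[\rho_k]^{(2)}$ with the characters induced from $[n-j]\times[j]$, $[1^{n-j}]\times[1^j]$ and $[n-j]\times[1^j]$. The formulas follow from Frobenius reciprocity, Pieri's rule and the first assertion of Proposition~\ref{prop:depth}.
\end{proof}

\begin{prop}\label{prop:eight}
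Theorem A holds for $k\ge3$ and $\mu\in\E_n$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:depth}, with $r=k$ and $r_2=0$, settles $(n)$, $(n-1,1)$, $(n-2,2)$, $(n-2,1^2)$ and $(1^n)$. It also gives
\[
g(2,1^{n-2})=k-1,\qquad g(2^2,1^{n-4})=k(k-2),\qquad g(3,1^{n-3})=(k-1)^2.
\]
Put $\eps=\eps(\rho_k)=\delta(1^n)$. There is a self-conjugate partition of $n-1$ inside $\rho_k$ only for odd $k$; it is then unique and has sign $\eps$. There are $\lfloor k/2\rfloor$ self-conjugate partitions of $n-2$ inside $\rho_k$, each of sign $-\eps$ and each with skew character $[2]+[1^2]$. No partition of $2$ is self-conjugate. So Lemma~\ref{lem:LR} gives
\[
\bigl(\delta(2,1^{n-2}),\,\delta(2^2,1^{n-4})\bigr)=
\begin{cases}(0,-\eps)&\text{for $k$ odd,}\\ (-\eps,0)&\text{for $k$ even,}\end{cases}
\]
and $\delta(3,1^{n-3})=-2\lfloor k/2\rfloor\eps-\delta(2,1^{n-2})=-(k-1)\eps$. In all three cases $|\delta|<g$.
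\end{proof}

\begin{proof}[Proof of Theorem A]
For $k\ge5$, combine Theorem B with Proposition~\ref{prop:eight}. The case $k=1$ is trivial. For $k=2$ we have $S^2[2,1]=[3]+[2,1]$ and $A^2[2,1]=[1^3]$.

\smallskip
\emph{The case $k=3$.} Outside $\E_6$ there are only $\rho_3$, which is accessible, $(3^2)$ and $(2^3)$. The non-zero skew characters $[\rho_3/\al]$ of $S_2$ are three copies of $[2]+[1^2]$. Those of $S_3$ are two copies of $[2,1]$ and, for $\al=(2,1)$, the character $[3]+2[2,1]+[1^3]$. Lemma~\ref{lem:LR} gives $g(3^2)=8-6=2$, $\delta(3^2)=6-6=0$ and $\delta(2^3)=2-0=2$. So $[3^2]$ lies in both halves, and $[2^3]$ lies only in the symmetric half.

\smallskip
\emph{The case $k=4$.} We divide the 42 partitions of $10$ into three groups.

First, Propositions~\ref{prop:rho3} and~\ref{prop:rules} show that the following partitions and their conjugates, 15 in all, are accessible:
\[
(7,2,1),\ (6,3,1),\ (6,2^2),\ (6,2,1^2),\ (5,3,2),\ (5,3,1^2),\ (5,2^2,1),\ \rho_4.
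\]

Second, there are 18 partitions which are hooks, have two rows or have two columns. The non-zero skew characters $[\rho_4/\al]$ of $S_j$ are as follows.
\[
\begin{array}{c|l|c}
j&[\rho_4/\al]&\text{number of }\al\\\hline
1&[1]&4\\
2&[2]+[1^2]&6\\
3&[3]+2[2,1]+[1^3]&4\\
3&[2,1]&3\\
4&[4]+3[3,1]+2[2^2]+3[2,1^2]+[1^4]&1\\
4&[3,1]+[2^2]+[2,1^2]&6\\
5&[4,1]+2[3,2]+2[3,1^2]+2[2^2,1]+[2,1^3]&3\\
5&[3,2]+[3,1^2]+[2^2,1]&2
\end{array}
\]
For $j=3,4,5$ the self-conjugate $\al$ are $(4,1^3)$, $\rho_3$ and $(3,1^2)$. They belong to the fourth, fifth and seventh lines, respectively. For $j=1$ there is none. Lemma~\ref{lem:LR} now yields the following values; for $j=6$ we use $c_{\al\beta}=c_{\beta\al}$ and the fifth line.
\[
\begin{array}{c|rrrrrrr}
j&0&1&2&3&4&5&6\\\hline
g(10-j,j)&1&3&8&15&15&6&\\
\delta(10-j,j)&1&3&8&7&9&2&\\
\delta((10-j,j)^t)&1&-1&0&1&-3&4&\\
g(10-j,1^j)&1&3&9&18&24&24&18\\
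\delta(10-j,1^j)&1&3&-3&-8&0&8&2
\end{array}
\]
Thus $|\delta|<g$ for every partition in this group which lies outside $\E_{10}$.

Nine partitions remain. For these we use Proposition~\ref{prop:cut} with $s=2$ over $\Q_2$. By Lemma~\ref{lem:path}, the map $\Pi\colon X_4\to\ind(X_2\boxtimes U)$ is surjective. The operator $\tau$ acts with opposite signs on the constituents $[2,1]$ and $[1^3]$ of $X_2$, and by a sign on each constituent $[\eta]$ of $U$. So $[\mu]$ lies in both halves whenever $[\mu/\eta]$ contains both $[2,1]$ and $[1^3]$ for some $\eta\vdash7$ with $\ell(\eta)\le4$. This holds if the three boxes of $\mu/\eta$ lie in distinct rows and not in a single column. The following choices have this property.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
\eta&\mu&\eta&\mu\\\hline
(3^2,1)&(4^2,2),\ (4^2,1^2)&(4,3)&(5,4,1)\\
(3,2^2)&(4,3^2),\ (3^3,1)&(4,1^3)&(5,2,1^3)\\
(2^3,1)&(3^2,2^2),\ (3,2^3,1)&(3,2,1^2)&(4,2^3)
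\end{array}
\]
This completes the proof.
\end{proof}

\section{Few constituents and multiplicity-free parts}

We now turn to arbitrary $\la$. Write $\kappa\preceq\la$ if $\kappa$ can be obtained from $\la$ by deleting rows and columns. The next lemma applies the usual proof of the semigroup property (compare \cite{Man,Res}) to both halves of the square.

\begin{lem}\label{lem:mono}
Let $\kappa\preceq\la$ and $e=|\la|-|\kappa|$. For all $\mu\vdash|\kappa|$,
\[
\sg(\la,\mu+(e))\ge\sg(\kappa,\mu),\qquad \ag(\la,\mu+(e))\ge\ag(\kappa,\mu).
\]
In particular, for either half of the square, the number of distinct constituents and the largest multiplicity are weakly increasing with respect to $\preceq$.
\end{lem}

\begin{proof}
Consider the complex polynomials in the entries of $m\times m$ matrices $T_1,\dots,T_q$, as a module for $GL_m\times GL_m\times GL_q$, with $m$ and $q$ large enough. By Schur--Weyl duality, the highest weight vectors of weight $(\kappa,\kappa,\mu)$ form the space of $S_{|\kappa|}$-invariants in $S^\kappa_{\mathbb C}\otimes S^\kappa_{\mathbb C}\otimes S^\mu_{\mathbb C}$. Transposing all the $T_i$ acts on this space as $\tau\otimes1$. Its eigenspaces for $+1$ and $-1$ therefore have dimensions $\sg(\kappa,\mu)$ and $\ag(\kappa,\mu)$.

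The leading $h\times h$ minor of $T_1$ is a highest weight vector of weight $((1^h),(1^h),(h))$, and it is fixed by transposition. Multiplication by it is injective, which proves the claim for the deletion of one column. Rows are handled by conjugating $\kappa$ and $\la$.
\end{proof}

We need some small cases, all recorded in \cite{BB}. From \cite{MM} (see \cite[Proposition 5.4]{BB}) we have $A^2[n-1,1]=[n-2,1^2]$ and
\begin{equation}\label{eq:small}
\begin{gathered}
S^2[3,1]=[4]+[3,1]+[2^2],\qquad A^2[4,2]=[4,1^2]+[3,2,1]+[3,1^3],\\
A^2[3,1^2]=[3,1^2]+[2^2,1]+[2,1^3].
\end{gathered}
\end{equation}
The character $A^2[3,2^2]$ has seven distinct constituents \cite[Example 3.10]{BB}. From that example, \cite{MW}, and \cite[Theorems 5.5 and 7.13, and the proof of Theorem 9.3]{BB}, we have
\begin{equation}\label{eq:twos}
\begin{gathered}
\ag((3,2^2),(4,1^3))=\ag((4,1^3),(3,2,1^2))=2,\\
\ag((6,3),(5,3,1))=\ag((6,4),(5,3,1^2))=\sg((3^3),(5,2^2))=2.
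\end{gathered}
\end{equation}
Finally, \cite[Proposition 9.2]{BB} states that the squares listed in Theorem D are multiplicity-free. It also states that if $S^2[\la]$ is multiplicity-free, then $\la$ is listed there or is a rectangle.

\begin{proof}[Proof of Theorem C]
If $\la$ has $r$ removable boxes, then deleting repeated columns and rows shows that $\rho_r\preceq\la$. So (1) follows from Theorem A and Lemma~\ref{lem:mono}.

For (2), the listed squares have at most two constituents by Proposition~\ref{prop:tworow} and the formula for $A^2[n-1,1]$. If $\la$ is not in the list for $S^2$, then $\la$ or $\la^t$ lies above $(3,1)$, $(3,2)$ or $(3^2)$ in the order $\preceq$. The symmetric squares of these have three, four and three constituents.

Suppose that $\la$ is not in the list for $A^2$. If $\la$ has two rows, then it lies above $(4,2)$, $(4,3)$ or $(5^2)$, whose anti-symmetric squares have three, four and three constituents. The case of two columns follows by conjugation. Otherwise $\la$ lies above $\la\cap(3^3)$, which up to conjugation is one of
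\[
(3,1^2),\quad \rho_3,\quad (3,2^2),\quad (3^2,2),\quad (3^3).
\]
The first three have at least three anti-symmetric constituents by \eqref{eq:small}, Theorem A and the cited example. The character $A^2[3^2,2]$ contains $[6,1^2]$ and $[5,1^3]$ because $(3,2)\preceq(3^2,2)$, and it contains $[1^8]$ by Proposition~\ref{prop:depth}. The character $A^2[3^3]$ is multiplicity-free of degree $861$, while the irreducible characters of $S_9$ have degree at most $216$.
\end{proof}

Two further cases are required for Theorem D.

\begin{lem}\label{lem:two}
Neither $A^2[3^2,2]$ nor $A^2[4^3]$ is multiplicity-free.
\end{lem}

\begin{proof}
The first has degree $\binom{42}2=861$. This exceeds $764$, the sum of the degrees of all irreducible characters of $S_8$.

For the second we show that $\ag((4^3),(7,3,1^2))\ge2$, using the description in the proof of Lemma~\ref{lem:mono} with $m=3$ and $q=4$. Put $A=T_1^{-1}T_2$, $B=T_1^{-1}T_3$, $C=T_1^{-1}T_4$ and
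\[
f_1=\bigl(3\tr(A^2)-\tr(A)^2\bigr)\tr(A[B,C]),\qquad f_2=\tr\bigl(A\,[[A,B],[A,C]]\bigr).
\]
The polynomial $\det(T_1)^5f_i$ is obtained from $f_i$ by replacing $T_1^{-1}$ with the adjugate of $T_1$. When $\det T_1=0$ the adjugate has rank at most one. The trace of any word in the three resulting matrices is then the product of the traces of its letters, so $\det(T_1)^5f_i$ vanishes. As the determinant is irreducible, $F_i=\det(T_1)^4f_i$ is a polynomial.

Each $F_i$ is $SL_3\times SL_3$-invariant and has multidegree $(7,3,1,1)$. It is unchanged by adding a multiple of $T_a$ to $T_b$ for $a<b$. So it is a highest weight vector of weight $((4^3),(4^3),(7,3,1^2))$. Each $f_i$ involves an odd number of commutators, so transposition negates $F_i$. For $T_1$ the identity, $A=\operatorname{diag}(x,y,z)$, $B=E_{12}$ and $C=E_{21}$, we find
\[
F_1=(x-y)\bigl((x-y)^2+(y-z)^2+(z-x)^2\bigr),\qquad F_2=-(x-y)^3.
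\]
Hence $F_1$ and $F_2$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem D]
Only the necessity of the conditions is left. If $S^2[\la]$ is multiplicity-free and $\la$ is not listed, then $\la$ is a rectangle with at least three rows and three columns. So $(3^3)\preceq\la$, contrary to \eqref{eq:twos} and Lemma~\ref{lem:mono}.

Now let $\la$ be a partition which is not in the list for $A^2$. If it has at least three removable boxes, then $\ag(\la,(n-2,1^2))\ge3$ by Proposition~\ref{prop:depth}. Otherwise, up to conjugation, one of the following holds.
\begin{enumerate}
\item We have $\la=(a,b)$ with $b\ge3$, $a-b\ge2$ and $\la\ne(5,3)$. Then $\la$ lies above $(6,3)$ or $(6,4)$.
\item The partition $\la$ is a hook with arm and leg of length at least three. Then it lies above $(4,1^3)$.
\item The partition $\la$ is a rectangle with at least three rows and at least four columns. Then it lies above $(4^3)$.
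\item We have $\la=(a^b,c^d)$ with $a>c\ge1$, $b,d\ge1$, $a\ge3$, $b+d\ge3$ and $(b,c)\ne(1,1)$. Keep two long columns and one short column if $c\ge2$, and one long and two short otherwise. Do the same for the rows, according to whether $b\ge2$. The result is $(3,2^2)$, its conjugate, or $(3^2,2)$.
\end{enumerate}
In each case $A^2[\la]$ has a repeated constituent by \eqref{eq:twos} and Lemmas~\ref{lem:mono} and~\ref{lem:two}.
\end{proof}

\end{document}
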